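\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Salg}{\mathbf{S}}
\newcommand{\Halg}{\mathbf{H}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Ualg}{\mathbf{U}}
\newcommand{\Zalg}{\mathbf{Z}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Defining characteristic representations]{A short proof of the
parameterization of defining characteristic representations of finite
reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
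\subjclass{20C20,\ 20C33}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunat and L\"ubeck which
parameterizes the irreducible representations of an arbitrary finite
reductive group in its defining characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraic closure of $\F_p$, and let $\Galg$ be a connected
reductive group over $k$, defined over $\F_q$ with Frobenius morphism $F$.
Our subject is the classification of the simple modules of the finite group
$\Galg^F$ over $k$.

One classification, due to Curtis and Richen, is in terms of the split
$(B,N)$-pair of $\Galg^F$, see~\cite{Cu70}. A classification by highest
weights was given by Steinberg~\cite{St63,St68} for semisimple simply
connected groups. It extends to groups with simply connected derived group
\cite[App.~1.3]{Hz09}. Herzig \cite[proof of Lemma~2.5]{Hz11} reduces
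questions on the simple modules of a general $\Galg^F$ to that case by
inflating them to a $z$-extension.

Brunat and L\"ubeck \cite[Theorem~3.5]{BL} found an explicit parameter set
for every $\Galg^F$. It is a product of three sets attached to a covering
$\pi:\Salg\times\Zalg\to\Galg$, with $\Salg$ simply connected and $\Zalg$ a
torus. Their proof goes up from the normal subgroup $\pi(\Salg^F)$ of
$\Galg^F$, and its main point is that the simple modules of this subgroup
extend to $\Galg^F$. Following Cabanes, they deduce this from Clifford
theory and from the theorem of Richen and Curtis that a Sylow $p$-subgroup
fixes exactly one line of vectors in a simple module. They also need the
factorization of $\Galg^F$ as the product of $\pi(\Salg^F)$ and a finite
torus.

In this paper we go down from the finite group $\Gamma=\pi^{-1}(\Galg^F)$
instead. Steinberg's modules are modules for the algebraic group
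$\Salg\times\Zalg$, so $\Gamma$ already acts on them and nothing has to be
extended. Their twists by linear characters are all the simple
$\Gamma$-modules, and we only have to see on which of these the kernel of
$\pi$ acts trivially. The argument uses two results, Lang's theorem and
Steinberg's theorem for $\Salg$, on which the approaches of~\cite{BL}
and~\cite{Hz11} depend as well. It needs no $(B,N)$-pairs, no extension
theorem for modules, no factorization of $\Galg^F$, and no covering other
than the one in the statement.

The paper is arranged as follows. Section~\ref{sec:setup} fixes the notation
and introduces $\Gamma$. In section~\ref{sec:irr} we prove the main
theorem~\ref{maintheorem} and give an example. The whole proof consists of
lemmas~\ref{lem:gamma} and~\ref{lem:twist} and the three paragraphs after
the theorem. Section~\ref{sec:sc} can be skipped by a reader who accepts
Steinberg's theorem. There we prove that theorem from the basic theory of
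highest weights, to show that the tools we have dropped are not needed at
that stage either.

\textbf{Acknowledgements.} The theorem, and the plan of reducing it to the
simply connected case, are taken from~\cite{BL}, where the plan is credited
to Guralnick. Inflation to a central extension is used in~\cite{Hz11}.
Preimages of central subgroups under the Lang map are a familiar tool for
diagonal automorphisms, see for example~\cite{FR}, and the computation in
lemma~\ref{lem:gamma} is the standard one which also underlies
\cite[Lemma~2.6]{BL}. Lemma~\ref{lem:twist} is a version of Gallagher's
theorem \cite[6.17]{Is76}. We claim no novelty for the ideas of
section~\ref{sec:sc}. Its first step is a form of the known comparison
between a finite group of Lie type and a Frobenius kernel, compare
\cite{Ke81,Fr11,Co}, and for the remaining steps compare~\cite{St63} and
\cite[Chapter~2]{Hu06}.

\section{Finite groups of Lie type and their coverings}\label{sec:setup}

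\subsection{Notation}\label{ssec:notation}
Algebraic groups are identified with their groups of $k$-points. All
Frobenius morphisms belong to $\F_q$-structures and are denoted by $F$.
Simple modules are taken over $k$ and counted up to isomorphism.

A character of a group is a homomorphism to $k^\times$. Since $k^\times$ is
divisible, every character of a subgroup $B$ of a finite abelian group $A$
extends to $A$. The extensions are permuted simply transitively by the
characters of $A/B$, so there are $|A/B|$ of them if this order is prime to
$p$. Finite subgroups of tori have order prime to $p$.

We use Lang's theorem in the following form, see
\cite[\S\S 6 and 16]{Bo91}. Before section~\ref{sec:sc} only the
surjectivity is needed.

\begin{theorem}[Lang]\label{thm:lang}
Let $\Halg$ be a connected linear algebraic group with Frobenius morphism
$F$. The map $\cL:\Halg\to\Halg$, $x\mapsto x^{-1}F(x)$, is surjective and
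separable. It induces an isomorphism of varieties
$\Halg^F\backslash\Halg\to\Halg$.
\end{theorem}

\subsection{The covering group}\label{ssec:covering}
Let $\Galg'$ be the derived group of $\Galg$. We fix an isogeny
\[ \pi:\tilde\Galg=\Salg\times\Zalg\longrightarrow\Galg \]
commuting with $F$, where $\Salg$ is semisimple and simply connected and
$\Zalg$ is a torus. The standard choice, which is the one in~\cite{BL}, is
the product of the simply connected covering of $\Galg'$ and the inclusion
of the connected center of $\Galg$; the morphism $F$ lifts to $\Salg$ by
\cite[9.16]{St68}. We have $\Salg=\tilde\Galg'$ and $\pi(\Salg)=\Galg'$. Put
\[ K=\ker\pi,\qquad N=K\cap\Salg. \]
These are finite $F$-stable central subgroups of $\tilde\Galg$, so they lie
in a torus.

\subsection{The preimage of the finite group}
We consider the finite groups
\[ \Gamma=\pi^{-1}(\Galg^F)=\{x\in\tilde\Galg\mid \cL(x)\in K\},
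\qquad \Gamma_0=\Gamma\cap\Salg. \]
Then $\Gamma/K\cong\Galg^F$ and $K\cap\Gamma_0=N$.

\begin{lemma}\label{lem:gamma}\leavevmode
\begin{itemize}
\item[(a)] $\Salg^F$ is normal in $\Gamma$, and $\Gamma/\Salg^F$ is abelian.
\item[(b)] $\cL$ induces an isomorphism $\Gamma_0/\Salg^F\to N$.
\item[(c)] $\pi$ induces an isomorphism
$\Gamma/K\Gamma_0\to(\Galg/\Galg')^F$.
\end{itemize}
\end{lemma}

\textbf{Proof.} For $x,y\in\Gamma$ we have
$\cL(xy)=y^{-1}\cL(x)F(y)=\cL(x)\cL(y)$, because $\cL(x)$ is central.
Together with the projection to $\Zalg$, the map $\cL$ therefore gives a
homomorphism from $\Gamma$ to the abelian group $K\times\Zalg$. Its kernel
is $\Salg^F$, which proves~(a). The group $\Gamma_0$ is the preimage of $N$
under the surjective map $\cL:\Salg\to\Salg$, which proves~(b). The map
$\Gamma\to\Galg^F\to(\Galg/\Galg')^F$ is surjective by Lang's theorem for
$\Galg'$, and its kernel is $\Gamma\cap K\Salg=K\Gamma_0$. This proves~(c).
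\hfill$\Box$

\section{Irreducible representations in defining characteristic}
\label{sec:irr}

\subsection{The simply connected case}
Fix an $F$-stable maximal torus $\Talg$ in an $F$-stable Borel subgroup
$\Balg$ of $\Salg$. Let $X$ be the group of weights of $\Talg$ and $\Delta$
the set of simple roots. For dominant $\lambda\in X$ let $L(\lambda)$ be the
simple rational $\Salg$-module of highest weight $\lambda$. The set of
$q$-restricted weights is
\[ X_q=\{\lambda\in X\mid 0\leq\langle\lambda,\alpha^\vee\rangle<q
\textrm{ for all }\alpha\in\Delta\}. \]

\begin{theorem}[{Steinberg \cite[13.3]{St68}}]\label{thm:steinberg}
The $L(\lambda)$ with $\lambda\in X_q$ are simple and pairwise
non-isomorphic as $\Salg^F$-modules, and every simple $\Salg^F$-module is
one of them.
\end{theorem}

We regard $L(\lambda)$ as a $\tilde\Galg$-module on which $\Zalg$ acts
trivially, and $\lambda$ as a character of $\Talg\times\Zalg$ which is
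trivial on $\Zalg$. The central subgroup $K\leq\Talg\times\Zalg$ acts on
$L(\lambda)$ by scalars. A highest weight vector shows that these scalars
are given by $\lambda|_K$.

\subsection{Twisting by characters}

\begin{lemma}\label{lem:twist}
Let $H$ be a normal subgroup of a finite group $E$ with $E/H$ abelian. Let
$L_i$, $i\in I$, be $E$-modules whose restrictions to $H$ run once through
the simple $H$-modules. Then the $L_i\otimes\chi$, with $i\in I$ and $\chi$
a character of $E/H$, run once through the simple $E$-modules.
\end{lemma}

\textbf{Proof.} The modules $L_i\otimes\chi$ are simple, since they are
simple for $H$. For any $E$-module $V$ the abelian group $E/H$ acts on
$\Hom_H(L_i,V)$ by $f\mapsto xfx^{-1}$. If $V$ is simple, this space is
non-zero for some $i$, and so it contains a common eigenvector $f$, say with
character $\chi$. Then $f$ is a non-zero $E$-homomorphism
$L_i\otimes\chi\to V$, hence an isomorphism. The pair $(i,\chi)$ is
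determined by $V\cong L_i\otimes\chi$: by Schur's lemma $\Hom_H(L_j,V)$ is
zero for $j\neq i$, and for $j=i$ it is a line on which $E$ acts by $\chi$.
\hfill$\Box$

\subsection{The parameterization}

\begin{theorem}[Brunat--L\"ubeck]\label{maintheorem}
The simple $\Galg^F$-modules are in bijection with the direct product of
\begin{itemize}
\item[(A)] the set of $q$-restricted weights of $\Salg=\tilde\Galg'$ that
are trivial on $K^F\cap\Salg$,
\item[(B)] the group $K^F\cap\Salg=N^F$,
\item[(C)] the group $(\Galg/\Galg')^F$.
\end{itemize}
\end{theorem}

\textbf{Proof.} By theorem~\ref{thm:steinberg} and
lemma~\ref{lem:gamma}(a) we can apply lemma~\ref{lem:twist} to
$\Salg^F\leq\Gamma$. So the modules $L(\lambda)\otimes\chi$, with
$\lambda\in X_q$ and $\chi$ a character of $\Gamma/\Salg^F$, run once
through the simple $\Gamma$-modules. Such a module is a module for
$\Galg^F=\Gamma/K$ if and only if
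\begin{equation}\label{eq:K}
\chi(x)=\lambda(x)^{-1}\quad\textrm{for all }x\in K.
\end{equation}
We fix $\lambda$ and solve this for $\chi$, first on $\Gamma_0$ and then on
$\Gamma$.

By lemma~\ref{lem:gamma}(b) we have $\chi|_{\Gamma_0}=\nu\circ\cL$ for a
unique character $\nu$ of $N$. On $K\cap\Gamma_0=N$ condition~\eqref{eq:K}
becomes
\begin{equation}\label{eq:N}
\nu(\cL(x))=\lambda(x)^{-1}\quad\textrm{for all }x\in N.
\end{equation}
The endomorphism $\cL$ of $N$ has kernel $N^F$. Hence~\eqref{eq:N} has a
solution $\nu$ if and only if $\lambda$ is trivial on $N^F$, that is,
$\lambda$ lies in~(A). In that case it prescribes $\nu$ on $\cL(N)$, and
there are $|N/\cL(N)|=|N^F|$ solutions. We index them by~(B).

For each solution $\nu$, the characters $\lambda^{-1}$ of $K$ and
$\nu\circ\cL$ of $\Gamma_0$ agree on $K\cap\Gamma_0$. So they define a
character of $K\Gamma_0/\Salg^F$. The solutions $\chi$ of~\eqref{eq:K} that
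belong to $\nu$ are its extensions to the abelian group $\Gamma/\Salg^F$.
By lemma~\ref{lem:gamma}(c) these are permuted simply transitively by the
characters of $(\Galg/\Galg')^F$, so they are indexed by~(C).
\hfill$\Box$

\begin{remark}\rm
(a) The parameters have the same meaning as in~\cite{BL}. The restriction of
$L(\lambda)\otimes\chi$ to $\Salg^F$ is $L(\lambda)$, so every simple
$\Galg^F$-module is simple for $\pi(\Salg^F)$. The second parameter selects
the restriction to $\Galg'^F=\pi(\Gamma_0)$, which is given by
\[ \pi(s)\longmapsto\nu(s^{-1}F(s))\,\rho_\lambda(s)
\qquad(s\in\Gamma_0), \]
where $\rho_\lambda$ is the representation afforded by $L(\lambda)$. The
third parameter varies by tensoring with the characters of
$\Galg^F/\Galg'^F$. The pair $(\lambda,\chi)$ is canonical, while the
indexing by~(B) and~(C) involves choices, as it does in~\cite{BL}.

(b) Suzuki and Ree groups may occur as components. For any surjective
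endomorphism $F$ with finitely many fixed points, $\cL$ is surjective
\cite[10.1]{St68}, and theorem~\ref{thm:steinberg} holds with the bound $q$
replaced by suitable bounds $q(\alpha)$ \cite[13.3]{St68}. With this change
the proof above applies as it stands.

(c) The proof in the arXiv version of~\cite{BL} states that $N/\cL(N)$ and
$N^F$ are isomorphic. The theorem only needs that they have the same order,
and more is not true in general. Let $q\equiv1\pmod 4$ and
$\Salg=\SL_4\times\SL_4$, with $F$ the standard Frobenius morphism followed
by the exchange of the factors. In the center $(\Z/4)^2$ take
$N=\{(a,b)\mid a\equiv b \bmod 2\}$, and let $\Galg=\Salg/N$. Then
$N^F\cong\Z/4$ and $N/\cL(N)\cong(\Z/2)^2$.
\end{remark}

\subsection{An example}
Let $\Galg=\PGL_n$, and put $\epsilon=1$ if $F$ is split and $\epsilon=-1$
if it is unitary. Then $\tilde\Galg=\SL_n$, and $K=N$ is the group of scalar
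matrices $\zeta$ with $\zeta^m=1$, where $m=n_{p'}$. We have
$\cL(\zeta)=\zeta^{\epsilon q-1}$. Write $\lambda=\sum_i a_i\omega_i\in X_q$
in terms of the fundamental weights, and $\nu(\zeta)=\zeta^j$.
Equation~\eqref{eq:N} reads
\[ (\epsilon q-1)\,j+\sum_{i=1}^{n-1} i\,a_i\equiv0\pmod m. \]
It is solvable if and only if $d=\gcd(n,q-\epsilon)$ divides $\sum_i ia_i$,
and then there are $d$ solutions $j$ modulo $m$. Every element of $\Galg^F$
has the form $\pi(s)$ with $F(s)=\zeta s$ for some $\zeta\in N$, and the
irreducible representation attached to $(\lambda,j)$ maps it to
$\zeta^j\rho_\lambda(s)$.

\section{The case when $\Galg$ is simply connected}\label{sec:sc}

In this section we prove theorem~\ref{thm:steinberg}. Besides Lang's theorem
we use the following basic facts, see \cite[II.1, II.2]{Ja03} and
\cite[\S 11]{St68}.

Let $\Balg=\Talg\Ualg$ and let $\Balg^-=\Talg\Ualg^-$ be the opposite Borel
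subgroup. Multiplication maps $\Ualg^-\times\Talg\times\Ualg$ isomorphically
onto a dense open subset $\Omega$ of $\Salg$. The group $\Salg$ is generated
by $\Balg^-$ and the root subgroups $x_\alpha(k)$, $\alpha\in\Delta$. Every
simple rational $\Salg$-module is some $L(\lambda)$. The weights of
$L(\lambda)$ are $\leq\lambda$ and are permuted by the Weyl group $W$, and
the weight space of $\lambda$ is a line $ke_\lambda$.

For $\mu\in X$ we have $\mu\circ F=q\sigma(\mu)$, where $\sigma$ permutes
$\Delta$ and, in the same way, the fundamental weights. For
$\varphi\in k[\Ualg]$ the function $\varphi\circ F$ is a $q$-th power in
$k[\Ualg]$. Let $\eta:k^\times\to\Talg$ be the sum of the positive coroots,
and $h(\mu)=\langle\mu,\eta\rangle$. Then $F(\eta(c))=\eta(c^q)$, and $h$ is
$\sigma$-invariant and positive on positive roots and on non-zero dominant
weights.

\subsection{Fixed vectors}
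Let $\xi$ be the linear form on $L(\lambda)$ with $\xi(e_\lambda)=1$ which
vanishes on the other weight spaces.

\begin{proposition}\label{prop:line}
If $\lambda\in X_q$, every $\Ualg^F$-fixed vector of $L(\lambda)$ lies in
$ke_\lambda$.
\end{proposition}

\textbf{Proof.} For $v\in L(\lambda)$ define $f_v\in k[\Salg]$ by
$f_v(g)=\xi(gv)$. Then $f_v(u^-tg)=\lambda(t)f_v(g)$ for $u^-\in\Ualg^-$ and
$t\in\Talg$. Since $\Omega$ is dense and $L(\lambda)$ is simple, the map
$v\mapsto f_v|_\Ualg$ is injective. Also $f_{e_\lambda}=1$ on $\Ualg$.

Let $v\neq0$ be fixed by $\Ualg^F$. Write $v=\sum_j v_j$ with
$\eta(c)v_j=c^jv_j$, and let $w=v_m$ be the non-zero term with the smallest
index. It suffices to show $w\in ke_\lambda$, because then $m=h(\lambda)$ is
the largest possible index and $v=w$.

\emph{Step 1: $f_w|_\Ualg$ is a $q$-th power.} The function $f_v|_\Ualg$ is
constant on the cosets $u\Ualg^F$, which are the fibers of
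$u\mapsto F(u)u^{-1}=\cL(u^{-1})^{-1}$. By theorem~\ref{thm:lang} there is
$\varphi\in k[\Ualg]$ with $f_v(u)=\varphi(F(u)u^{-1})$. The automorphism
$u\mapsto u^c=\eta(c)u\eta(c)^{-1}$ multiplies each root coordinate of
$\Ualg$ by a positive power of $c$. Write $\varphi=\sum_{i\leq d}\varphi_i$
with $\varphi_i(u^c)=c^i\varphi_i(u)$ and $\varphi_d\neq0$. As
$F(u^c)=F(u)^{c^q}$, we get
\[ \sum_j c^{h(\lambda)-j}f_{v_j}(u)=f_v(u^c)
=\sum_{i\leq d}c^{qi}\,\varphi_i\bigl(F(u)\,(u^{-1})^{c^{1-q}}\bigr). \]
Both sides are Laurent polynomials in $c$ with coefficients in $k[\Ualg]$.
The coordinates of $(u^{-1})^{c^{1-q}}$ involve only negative powers of $c$.
So the leading coefficient on the right is the $q$-th power
$\varphi_d\circ F\neq0$. On the left it is $f_w|_\Ualg$.

\emph{Step 2: the rational function $\Phi=f_w/f_{e_\lambda}$ is constant.}
On $\Omega$ we have $\Phi(u^-tu)=f_w(u)$. So $\Phi$ is invariant under left
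translation by $\Balg^-$, and it is a $q$-th power in $k[\Omega]$. Let
$\alpha\in\Delta$ and $y\in L(\lambda)$. If $a^n$ occurs in the polynomial
$\xi(x_\alpha(a)y)\in k[a]$, then $\lambda-n\alpha$ is a weight of
$L(\lambda)$. So is its reflection
$\lambda+(n-\langle\lambda,\alpha^\vee\rangle)\alpha$, and hence
$n\leq\langle\lambda,\alpha^\vee\rangle<q$. For $g\in\Omega$ the function
$\Phi(x_\alpha(a)g)\in k(a)$ is therefore both a $q$-th power and a quotient
of two polynomials of degree less than $q$. Such a function is constant.
Thus $\Phi$ is invariant under left translation by all $x_\alpha(k)$ and by
$\Balg^-$, hence by $\Salg$. So $\Phi$ is constant and $w\in ke_\lambda$.
\hfill$\Box$

\subsection{Proof of Steinberg's theorem}\leavevmode

\emph{The modules are simple.} Let $\lambda\in X_q$, and let $M\neq0$ be an
$\Salg^F$-submodule of $L(\lambda)$. The $p$-group $\Ualg^F$ fixes a
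non-zero vector of $M$, so $e_\lambda\in M$ by proposition~\ref{prop:line}.
With respect to $\Balg^-$, the simple module $L(\lambda)^*$ has the
$q$-restricted highest weight $-\lambda$ and the highest weight vector
$\xi$. So, in the same way, each of its non-zero $\Salg^F$-submodules
contains $\xi$. The annihilator of $M$ does not contain $\xi$. Hence it is
zero, and $M=L(\lambda)$.

\emph{They are pairwise non-isomorphic.} Suppose that $\lambda\neq\mu$ in
$X_q$ give isomorphic $\Salg^F$-modules. By proposition~\ref{prop:line} an
isomorphism maps $ke_\lambda$ onto $ke_\mu$. So $\lambda-\mu$ is trivial on
$\Talg^F$, and theorem~\ref{thm:lang} for $\Talg$ gives
$\lambda-\mu=q\sigma(\gamma)-\gamma$ with $0\neq\gamma\in X$. Write
$\gamma_\alpha=\langle\gamma,\alpha^\vee\rangle$, and similarly for
$\lambda$ and $\mu$. Exchanging $\lambda$ and $\mu$ if necessary, we may
assume that $r=\max_{\alpha\in\Delta}\gamma_\alpha\geq1$. Let
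$J=\{\alpha\in\Delta\mid\gamma_\alpha=r\}$. For $\alpha\in J$ we have
\[ q-1\geq\lambda_{\sigma\alpha}-\mu_{\sigma\alpha}
=qr-\gamma_{\sigma\alpha}\geq(q-1)r\geq q-1, \]
so equality holds throughout. Thus $\sigma(J)=J$, and $\lambda_\alpha=q-1$,
$\mu_\alpha=0$ for $\alpha\in J$. The longest element of the parabolic
subgroup $W_J$ is $F$-stable, so it has a representative in $\Salg^F$ by
Lang's theorem for $\Talg$. It fixes $\mu$ and moves $\lambda$. Hence the
representative stabilizes $ke_\mu$ but not $ke_\lambda$, a contradiction.

\emph{There are no others.} A simple $\Salg^F$-module $V$ occurs in the
space of functions on $\Salg^F$. This is a quotient of $k[\Salg]$, which is
a union of finite dimensional rational modules. So $V$ is an
$\Salg^F$-composition factor of some $L(\lambda)$, and we choose $\lambda$
with $h(\lambda)$ minimal. Write $\lambda=\lambda_0+q\sigma(\mu)$ with
$\lambda_0\in X_q$ and $\mu$ dominant. The tensor product of $L(\lambda_0)$
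with the twist of $L(\mu)$ by $F$ has highest weight $\lambda$, so it has
$L(\lambda)$ as a composition factor. As an $\Salg^F$-module it equals
$L(\lambda_0)\otimes L(\mu)$. Hence $V$ occurs in some $L(\lambda')$ with
$\lambda'\leq\lambda_0+\mu$, and then
$h(\lambda')\leq h(\lambda)-(q-1)h(\mu)$. Minimality gives $\mu=0$. So
$\lambda\in X_q$ and $V\cong L(\lambda)$.
\hfill$\Box$

\end{document}
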